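\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Nowhere differentiable graphs: a short proof]{Nowhere differentiable intrinsic Lipschitz graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Julia, Nicolussi Golo and Vittone found intrinsic Lipschitz graphs in Carnot groups that have infinitely many blow-ups at each point, with no homogeneous subgroup among them. We give a short, self-contained proof of their theorem. Both properties are deduced from a single one: no blow-up is invariant under dilations.
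\end{abstract}
\maketitle

Intrinsic Lipschitz graphs, due to B.~Franchi, R.~Serapioni and F.~Serra Cassano \cite{FSSC06,FSSC11}, play in Carnot groups the role that Lipschitz submanifolds play in Euclidean spaces. A.~Julia, S.~Nicolussi Golo and D.~Vittone \cite{JNV} discovered that, in codimension at least 2, such a graph may fail to be differentiable at every one of its points. The purpose of this note is to give a simpler proof of their theorem, which uses only a sum of sawtooth functions and the Arzel\`a--Ascoli theorem.

\medskip

We follow the terminology of \cite{JNV}. Let $\G$ be a Carnot group, identified through exponential coordinates with its stratified Lie algebra $V_1\oplus\dots\oplus V_s$. For $\lambda>0$, the dilation $\delta_\lambda$ is the automorphism that acts on $V_j$ as multiplication by $\lambda^j$. A \emph{cone} is a set invariant under all dilations. A \emph{homogeneous subgroup} is a subgroup that is a cone; in our coordinates, these are the graded subalgebras. A \emph{splitting} $\G=\W\V$ is a factorization into homogeneous subgroups with $\W\cap\V=\{0\}$. The intrinsic graph of $\phi:\W\to\V$ is $\Gamma_\phi=\{w\phi(w):w\in\W\}$, and $\phi$ is \emph{intrinsic Lipschitz} when some nonempty open cone $U\supset\V\setminus\{0\}$ is disjoint from $p^{-1}\Gamma_\phi$ for every $p\in\Gamma_\phi$.

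A \emph{blow-up} of $\Gamma_\phi$ at $p\in\Gamma_\phi$ is a local Hausdorff limit of sets $\delta_{\lambda_n}(p^{-1}\Gamma_\phi)$ with $\lambda_n\to+\infty$. As usual, limits are taken among closed sets: $\Sigma_n\to\Sigma$ if and only if each point of $\Sigma$ is the limit of a sequence $p_n\in\Sigma_n$, and all cluster points of all sequences $p_n\in\Sigma_n$ lie in $\Sigma$. The map $\phi$ is \emph{intrinsically differentiable} at $w$ when $\Gamma_\phi$ has exactly one blow-up at $w\phi(w)$ and this blow-up is a homogeneous subgroup.

\medskip

Intrinsic Lipschitz maps are known to be intrinsically differentiable almost everywhere in several situations. These include codimension 1 in groups of step two \cite{FSSC11,FMS}, the case of a normal subgroup $\V$ \cite{AM}, and all splittings of Heisenberg groups \cite{Vittone}. The following result shows that there is no general theorem of this kind. It is \cite[Theorem~1]{JNV}, with the same hypotheses and with (a) and (b) stated in a slightly sharper form.

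\begin{Theorem}\label{thm:main}
Let $\G=\W\V$ be a splitting of a Carnot group with stratification $\bigoplus_{j=1}^sV_j$. Assume that $\W\cap V_2\not\subset[\W,\W]$ and that $[v_0,\W]=0$ for some nonzero $v_0\in\V\cap V_1$. Then there is an intrinsic Lipschitz map $\phi:\W\to\V$ such that, at every $p\in\Gamma_\phi$,
\begin{itemize}
\item[(a)] $\Gamma_\phi$ has uncountably many distinct blow-ups;
\item[(b)] none of these blow-ups is a cone, and so none is a homogeneous subgroup.
\end{itemize}
In particular, $\phi$ is nowhere intrinsically differentiable.
\end{Theorem}

Before the proof we give an example and explain how the argument relates to earlier work.

\begin{Remark}
The basic example of \cite{JNV} is $\G=\HH\times\R$, where the Heisenberg group $\HH$ has exponential coordinates $(x,y,t)$, with $t$ central, and $z$ is the coordinate on $\R$. The splitting is $\W=\{x=z=0\}$, $\V=\{y=t=0\}$. In this case our graph is
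\[
\Big\{\Big(0,\,y,\,t,\ \sum_{n\in\Z}2^{-n}\dist(t,4^n\Z)\Big):y,t\in\R\Big\}.
\]
\end{Remark}

\begin{Remark}
We take from \cite{JNV} the reduction to a function $u$ of one variable, namely the formula $\phi=(u\circ\beta)v_0$ and the rescaling identity \eqref{eq:rescale} below. What changes is the property required of $u$. In \cite{JNV} one needs, for every point $t$ and every small scale, two H\"older difference quotients based at $t$, taken on the same side of $t$, that differ by a definite amount. This property and the H\"older bound are verified for a self-affine function by two case analyses. Then (a) and (b) are deduced by separate arguments.

Here we only require the oscillation of $u$ on each interval to be comparable to the square root of its length. This is checked in a few lines. It involves no base point, so it passes unchanged to the blow-ups, where we can use it \emph{away from the origin}. A conical blow-up would have the profile $c\sqrt h$ for $h>0$, and this oscillates too little near $h=1$. Thus (b) holds, and (a) follows by dilating any one blow-up.
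\end{Remark}

\begin{Remark}
The ingredients are classical. Our $u$ is a function of Takagi--Knopp type \cite{Takagi,Knopp} (see also \cite{AK}), summed over all scales as in the Weierstrass--Mandelbrot function. Two-sided oscillation bounds for such series are familiar from the computation of the box dimension of graphs \cite[Chapter~11]{Falconer}. In a closely related setting, P.~Mattila \cite[Example~8.1]{Mattila} has already used a Weierstrass series to produce a Lipschitz graph in the parabolic space with no approximate tangent planes. Finally, the invariance of the set of blow-ups under dilations is a standard tool, for instance in the theory of tangent measures \cite{Preiss}. Our contribution is only to combine these ideas so as to obtain both (a) and (b) at every point. No result from these works is needed in the proof.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
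For a compact interval $I$ of length $|I|>0$, write $\osc_I f=\sup_I f-\inf_I f$. Let $\K$ be the set of functions $f:\R\to\R$ such that
\begin{equation}\label{eq:osc}
f(0)=0\qquad\text{and}\qquad
\tfrac16|I|^{1/2}\le\osc_I f\le3|I|^{1/2}\quad\text{for every }I.
\end{equation}
By the Arzel\`a--Ascoli theorem, every sequence in $\K$ has a locally uniformly convergent subsequence, and the limit again satisfies \eqref{eq:osc}. Moreover, if $f\in\K$, $t\in\R$ and $\lambda>0$, then the rescaled function
\[
f_{t,\lambda}(h)=\lambda\big(f(t+\lambda^{-2}h)-f(t)\big)
\]
belongs to $\K$, because $\osc_I f_{t,\lambda}=\lambda\osc_{t+\lambda^{-2}I}f$. We fix a function $u\in\K$; one is exhibited in the Appendix.

\medskip

By assumption, there is a nonzero linear form on $\W\cap V_2$ that vanishes on $[\W,\W]\cap V_2$. Extend it by zero on the other layers of $\W$. The resulting linear map $\beta:\W\to\R$ is onto and vanishes on the graded subspace $[\W,\W]$. Hence $\beta(ww')=\beta(w)+\beta(w')$ by the Baker--Campbell--Hausdorff formula, and $\beta(\delta_\lambda w)=\lambda^2\beta(w)$.

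For $w\in\W$ and $a\in\R$, denote by $(w,a)$ the point $w+av_0$ of the subspace $\W\oplus\R v_0$. Since $v_0$ lies in $V_1$ and commutes with $\W$, we have
\[
(w,a)(w',a')=(ww',a+a'),\qquad\delta_\lambda(w,a)=(\delta_\lambda w,\lambda a).
\]
For $f\in\K$, the intrinsic graph of $(f\circ\beta)v_0$ is therefore the ordinary graph
\[
\Gamma(f)=\big\{\big(w,f(\beta(w))\big):w\in\W\big\}.
\]
This set determines $f$, because $\beta$ is onto. If $p=(\hat w,f(t))\in\Gamma(f)$, where $t=\beta(\hat w)$, then
\begin{equation}\label{eq:rescale}
\delta_\lambda\big(p^{-1}\Gamma(f)\big)=\Gamma(f_{t,\lambda}).
\end{equation}
Indeed, the point $p\,\delta_{1/\lambda}(w,a)=(\hat w\,\delta_{1/\lambda}w,\,f(t)+a/\lambda)$ lies in $\Gamma(f)$ exactly when $f(t)+a/\lambda=f(t+\lambda^{-2}\beta(w))$, that is, when $a=f_{t,\lambda}(\beta(w))$.

We set $\phi=(u\circ\beta)v_0$, so that $\Gamma_\phi=\Gamma(u)$.

\medskip

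{\bf Claim 1:} $\phi$ is intrinsic Lipschitz.\\
The set $C=\{(w,a):|a|\le3|\beta(w)|^{1/2}\}$ is a closed cone. It meets $\V$ only at $0$, since $(w,a)\in\V$ forces $w\in\W\cap\V=\{0\}$. By \eqref{eq:osc}, $C$ contains $\Gamma(f)$ for every $f\in\K$. By \eqref{eq:rescale}, it thus contains $p^{-1}\Gamma_\phi$ for every $p\in\Gamma_\phi$, and we can take $U=\G\setminus C$.

\medskip

{\bf Claim 2:} at each $p\in\Gamma_\phi$ there is a blow-up, and every blow-up equals $\Gamma(f)$ for some $f\in\K$.\\
Let $\lambda_n\to+\infty$. By \eqref{eq:rescale}, $\delta_{\lambda_n}(p^{-1}\Gamma_\phi)=\Gamma(f_n)$ with $f_n\in\K$. Along a subsequence, $f_n\to f\in\K$ locally uniformly. Then $f_n(\beta(w_n))\to f(\beta(w))$ whenever $w_n\to w$ in $\W$, so $\Gamma(f_n)\to\Gamma(f)$ along this subsequence. Since limits are unique, both assertions follow.

\medskip

{\bf Claim 3:} for $f\in\K$, there are uncountably many distinct sets $\delta_\mu\Gamma(f)$, $\mu>0$.\\
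By \eqref{eq:rescale} with $p=0$, we have $\delta_\mu\Gamma(f)=\Gamma(f_{0,\mu})$. This set determines the number
\[
f_{0,\mu}(1)=\mu f(\mu^{-2}),
\]
which depends continuously on $\mu$. It is therefore enough to show that this number is not constant. If it were, we would have $f(h)=f(1)\sqrt h$ for all $h>0$, and \eqref{eq:osc} would give
\[
\tfrac16\sqrt\varepsilon\le\osc_{[1,1+\varepsilon]}f\le|f(1)|\,\varepsilon
\]
for all $\varepsilon>0$. This is false for small $\varepsilon$.

\medskip

To conclude, fix $p\in\Gamma_\phi$. By Claims 2 and 3, blow-ups at $p$ exist, and each blow-up $\Sigma$ has uncountably many distinct dilates. In particular $\Sigma$ is not a cone, which is (b). Each dilate $\delta_\mu\Sigma$ is again a blow-up at $p$, as one sees by replacing $\lambda_n$ with $\mu\lambda_n$. This gives (a).
\end{proof}

\section*{Appendix}

It remains to exhibit a function satisfying \eqref{eq:osc}. Below, $r$ and $\rho$ range over the powers $4^n$, $n\in\Z$. Define
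\[
u=\sum_r g_r,\qquad\text{where}\quad g_r(t)=\frac{\dist(t,r\Z)}{\sqrt r}.
\]

{\bf Claim 1:} the series converges, $u(0)=0$, and $\osc_I u\le3|I|^{1/2}$.\\
The function $g_r$ takes values in $[0,\sqrt r/2]$ and has Lipschitz constant $1/\sqrt r$. If $h=|t-t'|>0$, summing two geometric series of ratio $1/2$ gives
\[
\sum_r|g_r(t)-g_r(t')|\le\sum_{r\le h}\frac{\sqrt r}2+\sum_{r>h}\frac h{\sqrt r}\le\sqrt h+2\sqrt h.
\]
Since $g_r(0)=0$, the case $t'=0$ proves convergence. The general case proves the bound.

\medskip

{\bf Claim 2:} $\osc_I u\ge\frac16|I|^{1/2}$.\\
Choose $\rho$ with $|I|/8<\rho\le|I|/2$. Then $I$ contains an interval $J=[t,t+\rho]$ with $t\in\rho\Z$. If $r<\rho$, then $g_r$ vanishes at the endpoints and at the midpoint of $J$. If $r>\rho$, then $g_r$ is affine on $J$, because its corners lie in $\frac r2\Z\subset\rho\Z$. Hence only $g_\rho$ contributes to the second difference below, and
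\[
\osc_I u\ \ge\ u\Big(t+\frac\rho2\Big)-\frac{u(t)+u(t+\rho)}2\ =\ \frac{\sqrt\rho}2\ \ge\ \frac{|I|^{1/2}}6 .
\]
Thus $u\in\K$, as required.

\end{document}
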